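# Holomorphic smoothings of singular compact complex surfaces with trivial canonical bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X be a compact complex surface with trivial dualizing sheaf and normal crossings in codimension one. Assume that each point is a local complete intersection (lci) or semi-log-canonical (slc). We prove that X is holomorphically smoothable if it has local smoothings whose first-order terms agree and are nonzero along the double curve, outside a finite set. No Kähler, algebraic, toroidal or cohomological hypothesis is needed. In particular, the differential geometric smoothings of Doi and Yotsutani can be replaced by holomorphic ones.

## 1. Introduction

A *K-trivial surface* is a compact connected reduced Gorenstein complex space X of dimension 2 with ω_X ≅ O_X which, outside a finite set, is smooth or locally isomorphic to {xy=0} ⊂ ℂ³. Let D be the one-dimensional part of its singular locus, and put T¹ = 𝓔xt¹(Ω¹_X, O_X).

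A *smoothing* of X is a flat proper holomorphic map 𝒳 → Δ with central fibre X and smooth other fibres. Smoothings of germs are defined similarly. A one-parameter deformation determines a section of T¹, its *Kodaira–Spencer section*. A normal crossing surface is *d-semistable* if T¹ ≅ O_D.

### Previous results

- Friedman [Fr] smoothed d-semistable K3 surfaces. Kawamata and Namikawa [KwN] treated higher dimensions under Kähler and vanishing hypotheses.
- Felten, Filip and Ruddat [FFR, Theorem 1.1], building on [CLM], smoothed proper *algebraic* normal crossing varieties with effective anticanonical class, projective singular locus and globally generated T¹. Their theory also covers toroidal local models; see [Fe]. It rests on logarithmic Hodge–de Rham degeneration. Beyond the toroidal case, Felten and Zach [FZ] recently verified the required cohomological property for many explicit projective families, and showed that it can fail.
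- Tziolas [Tz, Theorem 12.5] obtained formal smoothings of lci schemes when T¹ is globally generated and H¹(T¹) = H²(T_X) = 0.
- Particular non-Kähler degenerations were studied in [FM], [Ni] and [SS], and normal log canonical cases in [Lo] and [FL].
- Doi and Yotsutani [DY] treated all d-semistable simple normal crossing K-trivial surfaces, Kähler or not. Their total space and projection are only C^∞, and their complex structures vary only continuously.

### New results

**Theorem A.** *Let X be a K-trivial surface each of whose points is lci or slc. Let Z be a finite set such that U = X∖Z has only smooth points and double normal crossings. Let s be a nowhere vanishing section of the line bundle T¹ on D∩U. The following are equivalent.*

1. *Each germ (X,p), p ∈ Z, has a smoothing whose Kodaira–Spencer section equals s away from p.*
2. *X has a smoothing, with ω_{𝒳/Δ} trivial, whose Kodaira–Spencer section equals s on U.*

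**Theorem B.** *An lci K-trivial surface has a smoothing whose total space has at most isolated singularities if and only if T¹ has a global section that is nonzero at the general point of each component of D. In particular, every normal lci K-trivial surface is smoothable.*

**Corollary C.** *Every d-semistable normal crossing K-trivial surface has a holomorphic smoothing whose total space is a complex manifold with trivial canonical bundle.*

Corollary C strengthens the main theorem of [DY] from C^∞ to holomorphic families. For algebraic X it is contained in [FFR]. Theorems A and B are, to my knowledge, new even for projective surfaces. They allow non-toroidal local smoothings and arbitrary lci points, including points that are not slc. For K-trivial surfaces, Theorem B removes both vanishing hypotheses of [Tz] and weakens global generation. Its analogue in dimension three fails already for one ordinary double point [Na].

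We use Friedman's definition of d-semistability. In [DY] the condition is stated curve by curve and identified with his. His form is the one needed for holomorphic smoothings: if D is connected and T¹ is trivial on each component but not on D, then H⁰(T¹) = 0, and X is not smoothable [Tz].

### Method

As in [FFR], the section s defines a log structure on U. We deform U together with its volume form, and replace Hodge theory by a period argument in the spirit of Kaledin and Verbitsky [KV]. Up to a one-dimensional ambiguity, the obstruction is a sum of periods on the links of the points of Z (§2). The main step shows that these periods can be made constant (§3). The ambiguity is removed in §4. Sections 5 and 6 turn the resulting formal deformation into a smoothing.

Fix a generator Ω of ω_X and put A_n = ℂ[t]/(t^{n+1}). Signs ± depend only on conventions.

## 2. Thickenings and periods

### Log structures

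A deformation of a germ of U with Kodaira–Spencer section s is isomorphic to a germ of the map t = xy: ℂ³ → ℂ. It carries the divisorial log structure of {t=0}.

**Lemma 1.** *Let n ≥ 1, and let two such deformations be identified modulo tⁿ. If the identification lifts locally modulo t^{n+1}, then it extends uniquely to an isomorphism of log structures over A_{n−1}.*

*Proof.* Only double points need checking. Lift the second pair of branch coordinates to x′, y′ ∈ ℂ{x,y,z}. Then x′y′ = xy(1+tⁿh) for some h. By unique factorization, after reordering, x′ = ux and y′ = wy with units satisfying uw ≡ 1 mod tⁿ. This gives the isomorphism.

An automorphism of the log structure over the identity has the form (x,y) ↦ (ux,u⁻¹y), where u−1 annihilates x and y. Since x+y is not a zero divisor, u = 1. ∎

The case n = 1 shows that s defines a log smooth structure on U over the standard log point. Let W^• be its relative log de Rham complex, and let Θ be the dual of W¹. At a double point, W¹ has the basis dx/x = −dy/y, dz. Also W² = ω_U.

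A *thickening of order n* of an open set V ⊂ U is a log smooth deformation V_n over A_n, together with a relative log 2-form Ω_n lifting Ω.

Log smooth liftings from order n−1 to order n exist locally and are locally isomorphic. Their automorphisms are the maps 1+tⁿv with v ∈ Θ ([Ka, §3], [KwN]). Integration in z shows that d: W¹ → W² is surjective. Hence there is an exact sequence

$$0\to\mathcal S\to\Theta\xrightarrow{\,v\mapsto d\iota_v\Omega\,}W^2\to0. \tag{1}$$

Consequently, liftings of thickenings also exist locally and are locally isomorphic, with automorphism sheaf 𝒮. Contraction with Ω identifies 𝒮 with the sheaf of closed log 1-forms. Let ham: O → 𝒮 be the map corresponding to d.

Let ν be the normalization of X, and put Γ = ν⁻¹(D∩U). This is an unramified double cover of D∩U, with involution σ. The *jump* of a function b on the normalization is b|_Γ − σ\*(b|_Γ). A holomorphic function descends to U exactly when its jump vanishes.

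The residue ψ of Ω is a nowhere vanishing, σ-anti-invariant 1-form on Γ. A closed log 1-form has locally constant residue. If the residue is zero, the form is locally dh with h ∈ O_U, and we call it *residue-free*.

### Periods

Let ρ: Ũ → U be the fibre over arg t = 0 of the Kato–Nakayama space [KN]. It replaces each double point by a circle with coordinate arg x = −arg y, and it is an oriented 4-manifold.

For a thickening, let Õ_n be the Kato–Nakayama structure sheaf with log t = 0. Over a double point its stalk is the polynomial ring O_{V_n}[log x]. We use two standard facts:

- The relative log de Rham complex with coefficients in Õ_n resolves the constant sheaf A_n.
- Rρ_\*Õ_n = O_{V_n}.

For the first, x∂_x − y∂_y is surjective on O_{V_n}[log x], with kernel A_n{z}. For the second, the monodromy log x ↦ log x + 2πi has invariants O_{V_n} and no coinvariants.

Thus closed log forms on V_n have classes in H\*(Ṽ, A_n), compatibly with products. The class of Ω_n is the *period*

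$$[\Omega_n]=\Pi_0+\Pi_1t+\dots+\Pi_nt^n,\qquad \Pi_j\in H^2(\widetilde V,\mathbb C).$$

At order zero we obtain an exact sequence, valid also with compact supports:

$$H^k(\widetilde V,\mathbb C)\to H^k(V,O)\xrightarrow{\rm ham}H^k(V,\mathcal S)\xrightarrow{\ \partial\ }H^{k+1}(\widetilde V,\mathbb C)\to H^{k+1}(V,O). \tag{2}$$

Let V_p\* be a small punctured neighbourhood of p ∈ Z. Its cohomology is always taken in the limit over shrinking neighbourhoods. Write bd for the connecting map from H^k(V_p\*) to H_c^{k+1}(U), and likewise on Ũ.

**Lemma 2.** *Let n ≥ 1.*

1. *Two liftings to order n of a thickening of V of order n−1 differ by a class e ∈ H¹(V,𝒮). Their coefficients Π_n differ by ±∂e.*
2. *Suppose we are given a thickening of U of order n−1, and a lifting over each V_p\* with top period coefficient Π_{p,n}. There is a class o ∈ H²_c(U,𝒮) that vanishes exactly when these liftings extend over U, after shrinking the V_p. Changing the lifting at p by e changes o by ±bd(e). Moreover,*

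$$\partial o=\pm\sum_p \operatorname{bd}(\Pi_{p,n}).$$

*Proof.* Choose local liftings, with forms Ω_i, and isomorphisms g_{ij} between them. In (2), choose them near Z to be the given liftings and the identity maps. Write

$$g_{ij}g_{jk}=(1+t^nv_{ijk})g_{ik}.$$

The compactly supported cocycle v represents o. All assertions except the two involving periods are the usual Čech obstruction theory.

On a good cover of Ũ refining this cover, choose θ_i, f_{ij} and H_{ijk} with

$$d\theta_i=\Omega_i,\qquad df_{ij}=g_{ij}\theta_j-\theta_i,\qquad dH_{ijk}=\iota_{v_{ijk}}\Omega,$$

and with H = 0 near Z. Put b_{ijk} = g_{ij}f_{jk} − f_{ik} + f_{ij}. Cartan's formula shows that

$$c_{ijk}=b_{ijk}-t^n\big(\theta_k(v_{ijk})+H_{ijk}\big)$$

is a constant in A_n. Direct expansion gives

$$g_{ij}b_{jkl}-b_{ikl}+b_{ijl}-b_{ijk}=t^n v_{ijk}(f_{kl}).$$

Modulo t, the Čech coboundary of θ_k(v_{ijk}) is (θ_l−θ_k)(v_{ijk}) = v_{ijk}(f_{kl}). Therefore δc = −tⁿδH. The cocycle δH represents ∂o, and near Z the cochain c is a cocycle representing the period. This proves (2).

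For (1), we have v = 0. Replace g_{ij} by (1+tⁿe_{ij})g_{ij}, and replace f_{ij} by f_{ij} + tⁿ(θ_j(e_{ij}) + H_{ij}), where dH_{ij} = ι_{e_{ij}}Ω. The same cancellation shows that c changes by tⁿδH. ∎

## 3. Making the local periods constant

Fix p ∈ Z, and write V = V_p and R = O_{X,p}, with maximal ideal 𝔪. Since R has depth two, H⁰(V\*,O) = R. The space ρ⁻¹(V\*) is the product of an interval and a closed oriented 3-manifold L. Let ⟨ , ⟩ be the perfect pairing between H²(L) and H¹(L), with complex coefficients.

Let tr be the composite H¹(V\*,W²) → H³(L) → ℂ. Up to a nonzero constant, this is the usual residue map. Indeed, D∩V\* has a basis of Stein neighbourhoods [Si], so every class has a Dolbeault representative vanishing near D. On such a representative, both maps are integration over the link.

Local duality gives

$$h\in H^1(V^*,O),\quad \operatorname{tr}(gh\Omega)=0\ \text{ for all }g\in R\quad\Longrightarrow\quad h=0. \tag{3}$$

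To check this analytically, take a finite projection to ℂ². The direct images of O and ω are free and dual to each other, so (3) reduces to reading off Laurent coefficients.

For a closed log 1-form α and a class e ∈ H¹(V\*,𝒮), compatibility with products gives

$$\langle\partial e,[\alpha]\rangle=\pm\operatorname{tr}(\alpha(e)\Omega). \tag{4}$$

A *model* at p is a smoothing t: 𝒱 → Δ of (X,p) inducing s on V\*, together with a generator Ω̂ of ω_{𝒱/Δ} lifting Ω. Its total space is Gorenstein and smooth away from p. Conversely, by Sard's theorem, a deformation whose total space is smooth away from p is a smoothing. A model induces thickenings of V\* of all orders.

An *n-modification* of a model is another model identified with it modulo tⁿ, together with a compatible identification of the thickenings of order n−1 of V\*. By Lemma 2, it has a difference class in H¹(V\*,𝒮).

### Multiplying the parameter by a unit

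Let ε ∈ H¹(V\*,Θ) be the class of the extension

$$0\to\Theta\to T_{\mathcal V}(-\log V)|_{V^*}\xrightarrow{\ \xi\mapsto \xi(t)/t\ }O\to0. \tag{5}$$

Let M ⊂ H¹(V\*,𝒮) be the preimage of Rε.

**Lemma 3.** *The map M → Rε is surjective. For every n ≥ 1, each element of M is the difference class of an n-modification with the same total space.*

*Proof.* Lift g ∈ R to 𝒱 and put t′ = t(1+tⁿg). Define Ω̂′ by Ω̂′∧dt′/t′ = Ω̂∧dt/t. This is an n-modification.

Choose local log vector fields ξ_i with ξ_i(t) = t. The maps 1+tⁿgξ_i locally identify the two log deformations of order n. So the difference class maps to ±gε.

Multiplying Ω̂′ by 1+tⁿu changes the difference class by the coboundary of ±uΩ in (1). These coboundaries fill the kernel of H¹(𝒮) → H¹(Θ). ∎

To determine ∂M we need a Hodge index argument. Let V_i be the irreducible components of the germ V.

**Lemma 4.** *Let G = Σa_iV_i be a ℚ-divisor on 𝒱. If c₁(G) restricts to zero in H²(V\*,ℚ), then a positive multiple of G is principal.*

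*Proof.* Take a projective resolution 𝒴 → 𝒱 that is an isomorphism away from p, and whose fibre over p is a simple normal crossing divisor E = ⋃E_j. Using primes for strict transforms, write

$$Y_0=\operatorname{div}(t)=\sum V_i'+\sum m_jE_j,\qquad m_j>0.$$

Let A be relatively ample. The symmetric matrix (A·E_j·E_k) has nonnegative off-diagonal entries and a connected graph. Also

$$\sum_k m_k\,A\cdot E_j\cdot E_k=-\sum_i A\cdot E_j\cdot V_i'\le0,$$

with strict inequality for some j. Hence the matrix is negative definite. We can therefore choose G̃ = G′ + Σb_jE_j with G̃·A·E_j = 0 for all j. By the Hodge index theorem, (G̃|_{E_j})² ≤ 0, with equality only if G̃|_{E_j} is numerically trivial.

Put β = c₁(G̃)|_{Y₀}. By hypothesis, β lifts to a class β_c ∈ H²(Y₀, Y₀∖E; ℚ). Since G̃ is supported in Y₀ and O(Y₀) is trivial,

$$\beta\cap[Y_0]=c_1(O(Y_0))\cap[\widetilde G]=0$$

in the Borel–Moore homology of Y₀. Evaluating β_c on this class gives

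$$0=\sum_jm_j(\widetilde G|_{E_j})^2+\sum_i\int_{V_i'}\beta_c\cup\beta.$$

On a resolution of V_i′, the class β_c is dual to a rational combination of exceptional curves. Their intersection matrix is negative definite, so each term in the second sum is at most zero. Hence all terms vanish, and G̃ is numerically trivial on E.

A numerically trivial line bundle on a projective scheme has a power in Pic⁰ [Kl, §6]. Since 𝒴 retracts onto E, some multiple mG has zero integral Chern class on 𝒱∖p. Finally, H¹(𝒱∖p, O) = 0, because 𝒱 is Stein of depth three. The exponential sequence shows that mG is principal on 𝒱∖p, and hence on 𝒱. ∎

Let H₀ ⊂ H¹(L) be the space of classes of closed residue-free forms on V\*.

**Lemma 5.** *If the coefficient Π_n of a model is orthogonal to H₀, then Π_n ∈ ∂M.*

*Proof.* Let c ∈ H¹(L) be orthogonal to ∂M. We must show that ⟨Π_n, c⟩ = 0.

Rescaling Ω̂ shows that ∂M contains [uΩ] for all u ∈ R. By (3), the image of c in H¹(V\*,O) vanishes. So c = [α] for a closed log 1-form α, by (2).

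Next, Lemma 3 and formulas (3) and (4) give α(ε) = 0. By (5), α lifts to a section α̂ of Ω¹_𝒱(log V)|_{V\*}. The residue of α̂ along V_i is a holomorphic function on the punctured normalization of V_i. It extends across the puncture; call its value there a_i.

Near a double point, write α̂ = b₁dx/x + b₂dy/y + b₃dz, with {x=0} ⊂ V_i and {y=0} ⊂ V_j. Then α = (b₁−b₂)dx/x + b₃dz. Since α is closed, b₁−b₂ is constant along the double curve. Letting the point tend to p shows that this constant is a_i−a_j.

Choose local equations f_{iλ} of V_i in 𝒱 on a fine cover of V\*. By the previous paragraph,

$$\alpha-\sum_i a_i\,d\log f_{i\lambda}=dh_\lambda$$

with h_λ holomorphic. So Σa_i log(f_{iλ}/f_{iμ}) differs from h_μ−h_λ by a constant. Taking Čech coboundaries gives

$$\sum_i a_i\,c_1(V_i)|_{V^*}=0\quad\text{in }H^2(V^*,\mathbb C).$$

This linear condition on (a_i) is defined over ℚ. By Lemma 4, Σa_iV_i = Σλ_k div(f_k), where λ_k ∈ ℂ and each f_k is a meromorphic function on 𝒱 with divisor supported in V. Therefore

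$$c-\sum_k\lambda_k[d\log f_k]\in H_0.$$

On the thickening of order n, the class [d log f_k] lies in H¹(L, 2πiℤ), so it is independent of t. Its product with [Ω_n] is zero, because there are no relative 3-forms. Hence ⟨Π_n, [d log f_k]⟩ = 0, and so ⟨Π_n, c⟩ = 0. ∎

### Residue-free classes

We use the following observation twice.

(∗) *If a closed residue-free form α is exact on the punctured normalization of V, then [α] = 0.*

Indeed, a primitive extends over the punctures, and we can choose it to vanish there. Its jump is locally constant and tends to zero at p, so the primitive descends to V\*.

**Lemma 6.** *If p is lci, then for each n ≥ 1 every model has an n-modification with Π_n orthogonal to H₀. If p is a cusp or a degenerate cusp, then H₀ = 0.*

*Proof.* The normalization of a degenerate cusp has quotient singularities. Their links have b₁ = 0, so (∗) applies.

For a cusp, H²(L) is one-dimensional. It is spanned by [Ω], because Ω has a nonzero period on the torus around a node of the exceptional cycle. Since α∧Ω = 0, every closed 1-form α has class zero.

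Now let p be lci, and write 𝒱 = {F(x,t)=0} ⊂ ℂ^{k+2}×Δ. Consider the exact sequence

$$0\to T\to R^{k+2}\xrightarrow{dF}R^k\to T^1_p\to0,\qquad T=\operatorname{Der}(R).$$

As R has depth two, it induces an isomorphism

$$\kappa:H^0_{\mathfrak m}(T^1_p)\xrightarrow{\ \sim\ }\ker\big(H^2_{\mathfrak m}(T)\to H^2_{\mathfrak m}(R^{k+2})\big).$$

Let ξ represent an element of H⁰_𝔪(T¹_p). Replace F by F + tⁿξ + t^{n+1}c, with c ∈ ℂ^k general. By Sard's theorem, the new total space is smooth away from p. Modulo t^{n+1}, the old and new liftings are locally isomorphic on V\*. So Lemma 1 makes the new family an n-modification, once we choose a lift of the volume form modulo tⁿ.

The image of its difference class in H¹(V\*,T_V) is the difference class of the underlying flat liftings, namely ±κ(ξ).

A residue-free form α can be evaluated on ordinary vector fields, so it defines an element of Hom(T,R). By (4), our modification changes ⟨Π_n,[α]⟩ by

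$$\pm\operatorname{tr}\big(\alpha(\kappa\xi)\,\Omega\big).$$

This defines a linear map from H⁰_𝔪(T¹_p) to the dual of H₀. It suffices to show that this map is surjective.

Suppose the expression vanishes for all ξ. By local duality, the duals of H²_𝔪(T) and H²_𝔪(R^{k+2}) are the completions of Hom(T,R) and Hom(R^{k+2},R). By faithful flatness, α then comes from Hom(R^{k+2},R). In other words, α is the restriction of a holomorphic 1-form on ℂ^{k+2}.

On a resolution of each component of V, the form α is therefore holomorphic and closed, and it pulls back to zero on the curves over p. Its local primitives vanishing on the fibre over p glue near that fibre. By (∗), [α] = 0. This proves surjectivity. ∎

A Gorenstein slc point that is not lci is a cusp, a degenerate cusp or a simple elliptic singularity [KSB, Theorem 4.21]. The last case is handled directly.

**Lemma 7.** *A smoothable simple elliptic singularity that is not lci has a model with Π_n = 0 for all n ≥ 1.*

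*Proof.* The germ is the cone over an elliptic curve C with a line bundle of degree d ≥ 5. Smoothability forces d ≤ 9 [Pi]. Embed C as an anticanonical curve in a del Pezzo surface P of degree d. Line bundles of degree d on C differ by translations. So the anticanonical cone over P, with t the linear form cutting out C, smooths the germ.

This family has a homogeneous relative volume form. It restricts to Ω₀ = dz∧dw/w, where z is a flat coordinate on C and w is a fibre coordinate. It is therefore ℂ\*-invariant. Since ℂ\* rescales t, its periods on the link are constant in t.

It remains to transform Ω into Ω₀. After scaling, Ω = uΩ₀ with u(p) = 1. Put

$$h(q)=\int_0^1\big(u(\lambda q)-1\big)\frac{d\lambda}{\lambda}.$$

The automorphism q ↦ e^{h(q)}q pulls Ω₀ back to (1+w∂_w h)Ω₀ = Ω. ∎

## 4. The formal deformation

**Proposition 8.** *Assume condition (1) of Theorem A, and assume that X is not both normal and lci. Then there are compatible flat deformations X_n over A_n such that:*

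- *Ω lifts to every X_n;*
- *X₁ induces s on U;*
- *for each non-lci point p there is a fixed model 𝒱_p such that the local ring of X_n at p is isomorphic, as a ℂ-algebra, to O_{𝒱_p,p}/(t^{n+1}).*

*Proof.* Choose a model at each p ∈ Z, using Lemma 7 where it applies. Suppose inductively that we have a thickening of U of order n−1, identified near Z with the thickenings induced by the models.

By Lemmas 6, 5 and 3, in that order, we can make n-modifications so that every Π_{p,n} vanishes. The models of Lemma 7 need no modification. At the other non-lci points only Lemma 3 is used, so the total space and the ideal (t) are unchanged.

Lemma 2 now gives ∂o = 0. By (2), o lies in the image under ham of

$$H^2_c(U,O)=H^2(X,O_X)\cong\mathbb C.$$

The last isomorphism is Serre duality, given by pairing with Ω. Let U° be the smooth locus of U.

**Case 1: [Ω] ≠ 0 in H²(U°,ℂ).** By Poincaré duality, H²_c(U°,ℂ) → H²_c(U,O) is surjective. Since ham kills constants, o = 0.

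**Case 2: [Ω] = 0 in H²(U°,ℂ).** Then X has no cusps or simple elliptic points, because Ω has a nonzero period on their links. Our assumption therefore gives D ≠ ∅. We will find p ∈ Z∩D and h ∈ H¹(V_p\*,O) such that

$$\operatorname{tr}(h\Omega)\ne0,\qquad \operatorname{ham}(h)\in M. \tag{6}$$

Then bd(h) spans H²_c(U,O). By Lemmas 2 and 3, a further modification by a multiple of ham(h) makes o vanish.

Integrating Ω over tubes shows that ψ has no periods on Γ. So ψ = dφ for an anti-invariant holomorphic function φ. Since φ is not locally constant and X is compact, φ is unbounded near some p ∈ Z. We work near this point.

An anti-invariant holomorphic function r on Γ is locally the jump of a holomorphic function on the normalization. The differences of these local functions define a class h_r ∈ H¹(V\*,O). If h_r = 0, then r is the jump of a holomorphic function on the punctured normalization, so r is bounded.

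Represent h_r by ∂̄r̃, where r̃ is smooth on the normalization of V\*, is holomorphic near Γ, and has jump r. Stokes' theorem gives

$$\operatorname{tr}(g\,h_r\Omega)=\pm\pi i\oint gr\psi\qquad(g\in R). \tag{7}$$

Here ∮ is the sum of the integrals over small circles on all branches of Γ.

For each locally constant anti-invariant function a, the function φ−a is unbounded. By (3) and (7), the functional g ↦ ∮(φ−a)gψ is nonzero. The functions a form a finite-dimensional space, so there is g ∈ R with

$$\oint ag\psi=0\ \text{ for all }a,\qquad \oint\varphi g\psi\ne0.$$

The first condition and anti-invariance show that gψ has zero period on every branch. Write gψ = dr with r anti-invariant. Then ∮rψ = −∮φgψ ≠ 0, so h = h_r satisfies the first part of (6).

For the second part, use the exact sequence on V\*

$$0\to\Theta\to T_V\to O_D\to0,\qquad a\,x\partial_x+a'\,y\partial_y+b\,\partial_z\longmapsto(a+a')|_D.$$

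Sequence (5) maps to it, so the coboundary of g|_D is gε.

Locally write Ω = u dz∧dx/x, and let r be the jump of the pair (h₁(x,z), h₂(y,z)). The Hamiltonian fields of h₁ and h₂ on the two sheets are

$$u^{-1}\big(-(\partial_zh_1)\,x\partial_x+(x\partial_xh_1)\,\partial_z\big),\qquad u^{-1}\big((\partial_zh_2)\,y\partial_y-(y\partial_yh_2)\,\partial_z\big).$$

They vanish along D, so they glue to a section of T_V. Its image in O_D is −∂_z(h₁−h₂)/u = ±dr/ψ = ±g. Thus ham(h_r) maps to ±gε, which proves (6).

In both cases we obtain a thickening of U of order n. Gluing it to the models modulo t^{n+1} gives X_n and a lift of Ω. An n-modification changes nothing at order n−1, so the X_n are compatible. ∎

## 5. Normal lci surfaces

**Proposition 9.** *Let Y be a singular normal lci K-trivial surface. Then H¹(O_Y) = 0, the Kuranishi space of Y is smooth, and its general fibre is smooth.*

*Proof.* The sheaf Ω¹_Y has projective dimension at most one and is locally free outside a finite set. Hence it embeds in its double dual. Let ℱ be the subsheaf of the double dual consisting of the forms α with 𝔪_pα ⊂ Ω¹_{Y,p} at every singular point p.

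*Step 1: if α ∈ ℱ_p, then 𝔪α ⊂ 𝔪Ω¹_{Y,p}.* This is an instance of a phenomenon found by Martsinkovsky [Ma]. If it fails, some nonzero map 𝔪 → ℂ factors through Ω¹_{Y,p}. Let ℓ ∈ Ext¹_R(ℂ,ℂ) be the corresponding nonzero class, where R = O_{Y,p}.

Since Ext²_R(Ω¹_{Y,p},ℂ) = 0, we have χℓ = 0 for every χ ∈ Ext²_R(ℂ,ℂ). But for a complete intersection of embedding codimension k ≥ 1, the algebra Ext\*_R(ℂ,ℂ) is free over a polynomial subring on k generators of degree two [Av, §10.2]. This is a contradiction.

*Step 2: H⁰(ℱ) = 0 and H¹(O_Y) = 0.* Let Ŷ → Y be the minimal resolution, and let α ∈ H⁰(ℱ). At a general point of an exceptional curve over p, some f ∈ 𝔪 generates 𝔪O_Ŷ. By Step 1, α = Σ(g_i/f)dx_i with g_i, x_i ∈ 𝔪. So α is holomorphic on Ŷ and pulls back to zero on every exceptional curve.

Similarly, H¹(O_Y) embeds in H¹(O_Ŷ), and its classes restrict to zero on the exceptional curves. Its dimension is even, because Serre duality makes the cup product on it a nondegenerate alternating form.

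Write K_Ŷ = −E, with E effective and exceptional. We apply the Enriques–Kodaira classification.

- If E = 0, then Ŷ has trivial canonical bundle and contains a rational curve. So it is a K3 surface, and both groups vanish.
- If E ≠ 0, then Ŷ has Kodaira dimension −∞. If it is rational or of class VII, then h^{1,0} = 0 and h^{0,1} ≤ 1, so both groups vanish.
- Otherwise Ŷ is birationally ruled over a curve C of positive genus, and both H⁰(Ω¹_Ŷ) and H¹(O_Ŷ) come from C. Since E has degree two on a fibre, some exceptional curve dominates C. Pullback to that curve is injective, so again both groups vanish.

*Step 3: deformations.* By Serre duality, Ext²(Ω¹_Y,O) = Ext²(ℱ,O) = 0. The first vanishing shows that the Kuranishi space is smooth. The second shows that

$$\operatorname{Ext}^1(\Omega^1_Y,O)\longrightarrow\operatorname{Ext}^2(\mathcal F/\Omega^1_Y,O)$$

is surjective.

The double dual of Ω¹_Y is Cohen–Macaulay, so T¹_p is the Matlis dual of its quotient by Ω¹_{Y,p}. The socle of that quotient is (ℱ/Ω¹_Y)_p. The displayed map is therefore the natural map onto ⊕_p T¹_p/𝔪_pT¹_p.

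Take minimal local equations F₁,…,F_k at p, so that T¹_p/𝔪_pT¹_p = ℂ^k. Surjectivity says that the derivatives of the deformed equations with respect to the Kuranishi parameters have rank k. Hence the total space of the Kuranishi family is smooth. By Sard's theorem, so is its general fibre. ∎

## 6. Proofs of the main results

### Theorem A

Clearly (2) implies (1). Assume (1). If X is smooth, take the trivial family. If X is singular, normal and lci, take a general arc in its Kuranishi space and apply Proposition 9; the form Ω lifts because H¹(ω_X) = 0. In all other cases, take the deformations X_n of Proposition 8.

*Convergence.* Let B be the Kuranishi space of X [Gr]. Near the origin, the cohomology of the relative dualizing sheaf is computed, compatibly with base change, by a minimal complex of finite free O_B-modules. This complex begins with O_B → O_B^m, since h⁰(ω_X) = 1. Let B′ be the subspace where this map vanishes. A germ mapping to B factors through B′ exactly when Ω lifts over it.

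The X_n therefore define a formal arc in B′. By Artin approximation [Ar], for any N ≥ 1 there is a convergent arc γ in B′ agreeing with it modulo t^{N+1}. Let 𝒳 → Δ be the resulting family. It induces s on U, and ω_{𝒳/Δ} is trivial.

*The nearby fibres.* Let p be a non-lci point. Since 𝒱_p is smooth away from p, the Fitting ideal Fit₃(Ω¹_{𝒱_p}) contains 𝔪^a for some a. The local rings of 𝒳 and 𝒱_p agree modulo 𝔪^{N+1}, so their Fitting ideals agree modulo 𝔪^N. Take N > a for all such p. Nakayama's lemma then shows that 𝒳 has at most an isolated singularity at p. So the nearby fibres are smooth near p.

They are also smooth near each point of U, because s vanishes nowhere. Thus the closure of the singular loci of the fibres X_t, t ≠ 0, meets X only in Z, and so it is finite over Δ. Hence these fibres are normal lci K-trivial surfaces. If they are smooth, we are done.

*Perturbing the arc.* Otherwise X_t is singular for all small t ≠ 0. By openness of versality [Bi] and Proposition 9, B is smooth near γ(t), smooth fibres are dense there, and B′ = B there.

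Lift γ to an arc γ̂ in a resolution B̂ of B_red. The connected component of B̂ containing γ̂ maps into B′, and the singular fibres lie over a proper analytic subset of it. In local coordinates, the arc γ̂(t) + t²c is not contained in that subset for general c. After shrinking Δ, it defines a smoothing with trivial relative dualizing sheaf and the same Kodaira–Spencer section. ∎

### Theorem B

Suppose the total space of a smoothing is smooth at the general point of each component of D. Then its Kodaira–Spencer section is nonzero at those points.

Conversely, let s be a section as in the statement, and enlarge Z to contain its zeros. At p ∈ Z, take local equations F = 0 and a representative s̃ of s. For general c, Sard's theorem shows that F + ts̃ + t²c = 0 is a smoothing of the germ. Theorem A now gives a smoothing of X whose total space is smooth outside Z. ∎

### Corollary C

Apply the preceding proof to a trivializing section s of T¹. The Kodaira–Spencer section of the smoothing equals s on U. It equals s everywhere, since T¹ is a line bundle on the reduced curve D. Near the singular points of X, the total space is therefore given by xy = tu or xyz = tu, with u a unit. So it is smooth. ∎

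## 7. An example

Let Y₁ and Y₂ be smooth compact connected surfaces, not necessarily Kähler, with isomorphic reduced connected anticanonical curves C. Let N₁ and N₂ be the normal bundles. The surface X = Y₁ ∪_C Y₂ has local equation z(z−f(x,y)) = 0, where f defines C. It is K-trivial, because the residues of the two meromorphic volume forms can be scaled to cancel.

The sheaf T¹ surjects onto N₁⊗N₂ with kernel of finite length, so sections of N₁⊗N₂ lift to T¹. By Theorem B, X is smoothable whenever N₁⊗N₂ has a section with finitely many zeros, whatever the singularities of C.

For instance, let C be a cuspidal plane cubic, let Y₁ = ℙ², and let Y₂ be the blow-up of ℙ² at the 18 points where a general sextic meets C. Then N₁⊗N₂ ≅ O_C. This X is not slc, and H¹(T¹) ≠ 0, so the cited theorems of [DY], [FFR] and [Tz] do not apply to it.
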